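# Extension from non reduced subvarieties by minimization of an energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Demailly's extension theorems for holomorphic sections defined on the zero variety of a multiplier ideal sheaf. The extension is obtained by minimizing a quadratic energy, and the minimizer is estimated by one application of the untwisted Bochner–Kodaira–Nakano inequality. The argument covers weakly pseudoconvex Kähler manifolds, vector bundles and singular line bundles at the same time, and it gives the optimal constant.

**MSC Classification.** 32D15, 32C35, 32W05

## 1. Introduction

One of the oldest ways of producing a function with prescribed values, going back to Riemann's use of the Dirichlet principle, is to start from any function having these values and to minimize an energy. We show that this procedure proves the extension theorems of Demailly [Dem15].

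These theorems generalize the Ohsawa–Takegoshi theorem [OT87, Ohs01]. A section of $K_X\otimes E$ is given on the possibly non reduced subvariety defined by a multiplier ideal sheaf, and the curvature is only assumed to be semi-positive. If the section has finite norm, it extends with an $L^2$ estimate [Dem15, Theorems 2.8, 2.12, 2.13]. If $X$ is compact, it extends without any condition on its norm [Dem15, Theorem 2.14]. We prove all four statements.

The original proof combines a twisted Bochner inequality with shrinking tubes, complete metrics on complements of analytic sets and desingularization. For singular metrics it also needs global regularization of currents and strong openness. The generalizations by Cao–Demailly–Matsumura [CDM17] and Zhou–Zhu [ZZ19] still rest on the twisted inequality and on global regularization. Shorter proofs are known on pseudoconvex domains of $\mathbb C^n$: see Berndtsson–Lempert [BL16], Hosono [Hos19] for non reduced subvarieties, and B.-Y. Chen's very short argument [Che26] for a hyperplane. These proofs improve a holomorphic extension which is already available. On a Kähler manifold, its existence is part of the problem.

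None of the tools just listed is needed here. The idea is the following. Let $\psi$ define the subvariety, let $\gamma(\psi)$ be the weight in the desired estimate, and put $w(x)=\int_x^\infty\gamma$. If a holomorphic extension $F$ minimizes $\int e^{\varepsilon\psi}w(\psi)|F|^2$, then Hörmander's inequality, applied to a suitable multiple of $F$, reads
$$\int e^{\varepsilon\psi}\gamma(\psi)|F|^2\le\varepsilon\int e^{\varepsilon\psi}w(\psi)|F|^2 .$$
The right hand side is $\varepsilon$ times the quantity that was minimized, so any competitor gives an upper bound for it. The same calculation works for non holomorphic competitors, once a term $\|\bar\partial F\|^2$ is added to the energy. Existence and estimate then come together.

Section 2 states the results. Section 3 proves the only a priori inequality that we use, Section 4 contains two lemmas on multiplier ideal sheaves, and Section 5 gives the proofs.

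Several ideas come from earlier work. Multiplying a minimal solution by a function of the weight is the device of Berndtsson–Charpentier [BC00], used for extension in [Che11, Blo13, Che26]. Minimal extensions for weights concentrating on the subvariety appear in [BL16], and general weights $\gamma$ in Guan–Zhou [GZ15]. Approximately holomorphic extensions and the closedness of coboundaries are used in [Dem15, CDM17]. The harmonic form argument in the compact case is of the kind introduced by Enoki [Eno93].

## 2. Statement of the extension results

Throughout, $(X,\omega)$ is an $n$-dimensional Kähler manifold which is *weakly pseudoconvex*, i.e. has a smooth psh exhaustion $\rho\ge0$. The function $\psi$ is quasi-psh with *neat analytic singularities*: locally it is the sum of a smooth function and of $c\log\sum|g_j|^2$, with $c\geq0$ and $g_j$ holomorphic. Thus $\psi$ is smooth outside the nowhere dense analytic set $P=\psi^{-1}(-\infty)$. We omit the volume element from integrals. Recall that the $L^2$ norm of an $(n,0)$-form does not depend on the Kähler metric, and that the $L^2$ norm of an $(n,1)$-form decreases when this metric increases.

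**(2.1) Definition.** *A metric with quasi-psh weight on a holomorphic vector bundle $E$ is a metric $H=h_0e^{-\varphi}$, where $h_0$ is a smooth hermitian metric and $\varphi$ is quasi-psh. Its curvature is $i\Theta_H=i\Theta_{h_0}+i\partial\bar\partial\varphi$.*

We omit the factor $\mathrm{Id}_E$. Curvature inequalities are taken in the sense of Nakano, for hermitian forms on $T_X\otimes E$ with measure coefficients. The part of $i\Theta_H$ carried by a closed Lebesgue null set is semi-positive, since $\varphi$ is quasi-psh. Hence a continuous lower bound needs only to be checked outside $P$.

In the three theorems below, $H$ is such a metric and, for some $\delta>0$,
$$i\Theta_H\ge0,\qquad i\Theta_H+\delta\,i\partial\bar\partial\psi\ge0. \tag{2.2}$$

**(2.3) Definition.** *A continuous integrable function $\gamma>0$ on $\mathbb R$ is admissible if, with $w(x)=\int_x^\infty\gamma$, the quotient $\gamma/w$ is non decreasing and at most $\delta$. We put $C_\gamma=\int_{\mathbb R}\gamma$.*

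This condition holds if $\gamma$ increases for $x\le0$ and is a multiple of $e^{-\delta'x}$ for $x\ge0$, with $0<\delta'\le\delta$. The weight used in [Dem15] is of this type:
$$\gamma(x)=\frac1{1+\delta^2x^2}\ \ (x\le0),\qquad\gamma(x)=e^{-\delta x/2}\ \ (x\ge0),\qquad C_\gamma=\frac{2+\pi/2}{\delta}<\frac{34}\delta. \tag{2.4}$$

Suppose first that the multiplier ideal $\mathcal I(\psi)$ is the ideal of a reduced subvariety $Y$. This is classically the case when $\psi$ has log canonical singularities along $Y$, and we use nothing else about such singularities. Let $Y^\circ=Y\setminus\Sigma$, where $\Sigma$ is $Y_{\rm sing}$ or any larger analytic set which is nowhere dense in $Y$. The Ohsawa measure on $Y^\circ$ is given by
$$\int_{Y^\circ}g\,dV[\psi]=\limsup_{t\to-\infty}\int_{\{t<\psi<t+1\}}g\,e^{-\psi},\qquad 0\le g\in C_c(X\setminus\Sigma). \tag{2.5}$$

**(2.6) Theorem (reduced subvarieties).** *In this situation, let $h$ be a smooth metric on $E$ such that $H=he^{-\psi}$ satisfies (2.2), and let $\gamma$ be admissible. Every holomorphic section $f$ of $K_X\otimes E$ over $Y^\circ$ for which the right hand side below is finite has an extension $F\in H^0(X,K_X\otimes E)$ with*
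$$\int_X\gamma(\psi)|F|_h^2e^{-\psi}\le C_\gamma\int_{Y^\circ}|f|_h^2\,dV[\psi].$$

With the weight (2.4), this contains [Dem15, Theorem 2.8].

For a general metric $H=h_0e^{-\varphi}$, let $\mathcal J=\mathcal O(K_X\otimes E)\otimes\mathcal I(\varphi)$ be the sheaf of holomorphic sections which are locally in $L^2(H)$, and let $\mathcal Q=\mathcal O(K_X\otimes E)/\mathcal J$. An *extension* of $f\in H^0(X,\mathcal Q)$ is a section $F\in H^0(X,K_X\otimes E)$ which maps to $f$.

Given $f$, choose a locally finite covering by coordinate balls $B_j$ such that, near $\overline B_j$, the bundle $E$ is trivial and $f$ has a holomorphic lifting $f_j$. Gluing the $f_j$ by a partition of unity gives a smooth $(n,0)$-form $\tilde f$ on $X$. Since $f_i-f_j\in\mathcal J$, the forms $\tilde f-f_j$ and $\bar\partial\tilde f$ are locally in $L^2(H)$.

**(2.7) Definition.** *For $K\subset X$ compact, put*
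$$N_K(f)=\limsup_{\varepsilon\to0_+}\ \varepsilon\int_Ke^{\varepsilon\psi}|\tilde f|_H^2,\qquad N(f)=\sup_KN_K(f).$$

The number $N_K(f)$ is subadditive in $K$. It does not change when an element of $L^2(K,H)$ is added to $\tilde f$, so it is independent of our choices.

**(2.8) Theorem (non reduced subvarieties).** *Assume (2.2), and let $f\in H^0(X,\mathcal Q)$.*

(a) *If $N(f)<\infty$ and $\gamma$ is admissible, then $f$ has an extension $F$ with*
$$\int_X\gamma(\psi)|F|_H^2\le C_\gamma\,N(f).$$

(b) *If $N_K(f)<\infty$ for every compact $K$, then $f$ has an extension.*

**(2.9) Theorem (compact manifolds).** *Assume (2.2) and that $X$ is compact. Then every $f\in H^0(X,\mathcal Q)$ with support in $P$ has an extension.*

To recover the formulation of [Dem15], let $h$ be a smooth metric on $E$, or a singular metric if $E$ is a line bundle. Let $0=m_0<m_1<\cdots$ be the jumping numbers of the ideals $\mathcal I(he^{-m\psi})$, and put $\mathcal I_p=\mathcal I(he^{-m_p\psi})$. The jet measure of a section $f$ of $K_X\otimes E\otimes\mathcal I_{p-1}/\mathcal I_p$ is given by
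$$\int g\,|J^{m_p}f|_h^2\,dV[\psi]=\limsup_{t\to-\infty}\int_{\{t<\psi<t+1\}}g\,|\tilde f|_h^2e^{-m_p\psi},\qquad0\le g\in C_c(X). \tag{2.10}$$
Its total mass is the supremum of these numbers over $g\le1$. The germs whose jet measure is locally finite form an ideal $\mathcal I'_{p-1}$, lying between $\mathcal I_p$ and $\mathcal I_{p-1}$.

**(2.11) Corollary** ([Dem15, Theorems 2.12, 2.13, 2.14])**.** *Assume that $i\Theta_h+\alpha\,i\partial\bar\partial\psi\ge0$ for $\alpha\in[m_p,m_p+\delta]$.*

(a) *Every section $f$ of $K_X\otimes E\otimes\mathcal I'_{p-1}/\mathcal I_p$ lifts to a section $F$ of $K_X\otimes E\otimes\mathcal I'_{p-1}$. If its jet measure has finite mass, one can achieve, with $\gamma$ as in (2.4),*
$$\int_X\gamma(\psi)|F|_h^2e^{-m_p\psi}\le\frac{2+\pi/2}\delta\int|J^{m_p}f|_h^2\,dV[\psi].$$

(b) *If $X$ is compact, then for every $\ell<p$ the map*
$$H^0(X,K_X\otimes E\otimes\mathcal I_\ell)\to H^0(X,K_X\otimes E\otimes\mathcal I_\ell/\mathcal I_p)$$
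*is surjective.*

**(2.12) Remarks.** (a) As in [ZZ19], the test functions in (2.10) live on all of $X$, so that mass on embedded components is counted. This is necessary. For $\psi=\log|z_1|^2+2\log|z|^2$ on $\mathbb C^2$ and $m_p=1$, the class of $z_1\,dz_1\wedge dz_2$ is non zero, and its measure is carried by the origin. When $h$ is singular, the norm of $f$ always means (2.10), as in [Dem15, Theorem 2.13]. We do not compare it with an integral of the restricted metric $h_{|Y}$.

(b) The constant $C_\gamma$ is optimal, as one sees from $X=\mathbb C$, $\psi=\log|z|^2$ and $H=e^{-\psi}$. Optimal constants, and the sufficiency of the interval $[m_p,m_p+\delta]$ in (2.11)(b), are already in [ZZ19] and [CDM17] for line bundles. These papers also treat higher cohomology, and [ZZ19] allows arbitrary singularities for $\psi$. We do not address those generalizations.

## 3. The basic inequality for singular weights

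### 3.A. Notation

Let $(M,\omega)$ be Kähler and let $H$ be a metric with quasi-psh weight. Let $\mathcal D(M)$ be the Hilbert space of $E$-valued $(n,0)$-forms $u$ such that $u$ and the distribution $\bar\partial u$ are in $L^2(M,H)$. It is dense in $L^2(M,H)$, because $e^{-\varphi}$ is locally integrable outside a nowhere dense analytic set. We write $\bar\partial^*$ for the Hilbert adjoint of $\bar\partial$ with this domain.

For a scalar form $\xi$ of type $(1,0)$ or $(0,1)$, let $\xi^*$ be the pointwise adjoint of $\xi\wedge\cdot$. One has $|\xi\wedge v|^2+|\xi^*v|^2=|\xi|^2|v|^2$. If $\theta$ is a real function and $v$ has type $(n,1)$, then $\partial\theta\wedge v=0$, and so
$$|\bar\partial\theta\wedge v|^2+|(\bar\partial\theta)^*v|^2=|(\partial\theta)^*v|^2. \tag{3.1}$$

When $H$ is smooth and $v$ is a smooth compactly supported $(n,1)$-form, the Bochner–Kodaira–Nakano identity [Dem-X, Chapter VII] is
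$$\|\bar\partial v\|^2+\|\bar\partial^*v\|^2=\|D'^*v\|^2+\langle\!\langle[i\Theta_H,\Lambda]v,v\rangle\!\rangle. \tag{3.2}$$
By Friedrichs' lemma it holds for every compactly supported $v$ with $v,\bar\partial v,\bar\partial^*v\in L^2$. If $i\Theta_H\ge i\bar\xi\wedge\xi-\kappa\omega$, with $\xi$ of type $(0,1)$, the last term is at least $\|\xi^*v\|^2-\kappa\|v\|^2$. The operator $D'^*=i[\Lambda,\bar\partial]$ does not depend on $H$.

### 3.B. Passage to a singular metric

If the term $D'^*v$ is kept, (3.2) can be localized without loss, and convolution in charts is enough to handle singular weights. A local approximation of this kind is used for harmonic forms by Chen–Shao–Wang–Zhou [CSWZ26, Proposition 3.1]. The gluing step is the IMS localization formula of spectral theory [Sim83].

**(3.3) Lemma.** *Assume that $\omega$ is complete and that $i\Theta_H\ge i\bar\xi\wedge\xi$ for a continuous $(0,1)$-form $\xi$. Then every $\bar\partial$-closed $(n,1)$-form $V\in\operatorname{Dom}\bar\partial^*$ satisfies $\|\xi^*V\|\le\|\bar\partial^*V\|$.*

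*Proof.* Put $W=\bar\partial^*V$. For a real function $\theta\in C_c^\infty(M)$, put $v=\theta V$ and $v'=\theta W-(\bar\partial\theta)^*V$. We claim that
$$\|\xi^*v\|^2+\|D'^*v\|^2\le\|v'\|^2+\|\bar\partial\theta\wedge V\|^2. \tag{3.4}$$
The lemma follows, since completeness allows us to take $0\le\theta\le1$ with $\theta\to1$ and $\sup|d\theta|\to0$.

Suppose first that $\theta$ is supported in a small coordinate ball $B$. The definition of $W$, tested on $\theta u$, gives
$$\langle\!\langle v,\bar\partial u\rangle\!\rangle=\langle\!\langle v',u\rangle\!\rangle\qquad\text{for all }u\in\mathcal D(B). \tag{3.5}$$
By convolution we get smooth functions $\varphi_\nu\downarrow\varphi$ near $\overline B$. Put $H_\nu=h_0e^{-\varphi_\nu}$. Convolving the curvature inequality in a smooth $h_0$-unitary frame gives $i\Theta_{H_\nu}\ge i\bar\xi\wedge\xi-o(1)\,\omega$, because $\xi$ and $\Theta_{h_0}$ are continuous.

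Let $(u_\nu,\bar\partial u_\nu)$ be the orthogonal projection of $(-v',v)$ on the graph of $\bar\partial$ in $L^2(B,H_\nu)$. Then
$$\bar\partial_\nu^*(v-\bar\partial u_\nu)=v'+u_\nu,\qquad e_\nu^2:=\|u_\nu\|_\nu^2+\|\bar\partial u_\nu\|_\nu^2=\langle\!\langle v,\bar\partial u_\nu\rangle\!\rangle_\nu-\langle\!\langle v',u_\nu\rangle\!\rangle_\nu .$$
As $H_\nu\le H$, the numbers $e_\nu$ are bounded. Along a subsequence, $e^{-\varphi_\nu/2}(u_\nu,\bar\partial u_\nu)$ has a weak limit $e^{-\varphi/2}(u,u')$ in $L^2(B,h_0)$. Since $e^{\varphi_\nu/2}\to e^{\varphi/2}$ boundedly, $(u_\nu,\bar\partial u_\nu)$ tends weakly to $(u,u')$. Hence $u'=\bar\partial u$ and $u\in\mathcal D(B)$. Moreover $e^{-\varphi_\nu/2}(v,v')$ converges strongly, by dominated convergence. Therefore (3.5) gives $e_\nu\to0$.

Take $\zeta\in C_c^\infty(B)$ equal to $1$ near the support of $\theta$, and put $v_\nu=\zeta(v-\bar\partial u_\nu)$. The forms $v_\nu$, $\bar\partial v_\nu$, $\bar\partial_\nu^*v_\nu$ differ respectively from $v$, $\bar\partial\theta\wedge V$, $v'$ by $O(e_\nu)$ in $L^2(H_\nu)$. Thus (3.2) yields
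$$\|\xi^*v_\nu\|_\nu^2+\|D'^*v_\nu\|_\nu^2\le\|v'\|^2+\|\bar\partial\theta\wedge V\|^2+o(1).$$
On the left, replace $H_\nu$ by a fixed $H_{\nu_0}\le H_\nu$ and use weak lower semicontinuity. Letting $\nu_0\to\infty$, we get (3.4) for this $\theta$. In particular $D'^*V$ is locally in $L^2(H)$.

For general $\theta$, we have $D'^*v=\theta D'^*V-(\partial\theta)^*V$. Expand the right hand side of (3.4) minus its left hand side. The terms quadratic in $d\theta$ cancel by (3.1), and there remains
$$\int_M\Big(\theta^2\big(|W|^2-|D'^*V|^2-|\xi^*V|^2\big)-\operatorname{Re}\langle W,(\bar\partial\theta^2)^*V\rangle+\operatorname{Re}\langle D'^*V,(\partial\theta^2)^*V\rangle\Big).$$
This expression is linear in $\theta^2$. Choose smooth real functions $\theta_j$, supported in a locally finite family of small balls, with $\sum\theta_j^2=1$. Then (3.4) follows from the local case applied to each $\theta\theta_j$. ∎

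### 3.C. Convex functions of $\psi$

**(3.6) Proposition.** *Assume (2.2). Let $M\Subset X$ be an open set with a complete Kähler metric. Let $\chi\in C^2(\mathbb R)$ be convex and bounded below, with $0\le\chi'\le\delta$. For the metric $He^{-\chi(\psi)}$, every $\bar\partial$-closed $(n,1)$-form $V\in\operatorname{Dom}\bar\partial^*$ on $M$ satisfies*
$$\big\|\chi''(\psi)^{1/2}(\bar\partial\psi)^*V\big\|\le\|\bar\partial^*V\|.$$

*Proof.* The function $\chi(\psi)$ is quasi-psh, as $\chi$ is convex and non decreasing with bounded slope. Outside $P$, the curvature of $He^{-\chi(\psi)}$ is
$$\big(i\Theta_H+\chi'(\psi)\,i\partial\bar\partial\psi\big)+\chi''(\psi)\,i\partial\psi\wedge\bar\partial\psi,$$
and the first term is semi-positive by (2.2). Apply Lemma 3.3 to $\xi=\zeta\,\chi''(\psi)^{1/2}\bar\partial\psi$, where $\zeta\in C_c(M\setminus P)$ and $0\le\zeta\le1$, and let $\zeta$ increase to $1$. ∎

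Since $\chi(\psi)$ is bounded on $M$, the metrics $H$ and $He^{-\chi(\psi)}$ define the same $L^2$ spaces and the same $\mathcal D(M)$.

## 4. Multiplier ideal sheaves and approximate extensions

**(4.1) Lemma.** *If $f\in H^0(X,\mathcal Q)$ has support in $P$ and $K$ is compact, then*
$$N_K(f)\le\limsup_{t\to-\infty}S(t),\qquad\text{where}\quad S(t)=\int_{K\cap\{t<\psi<t+1\}}|\tilde f|_H^2 .$$

*Proof.* The form $\tilde f$ is locally in $L^2(H)$ outside $P$. So $S$ is bounded on each half line $t\ge t_0$, and it vanishes for large $t$. By Fubini's theorem,
$$(1-e^{-\varepsilon})\int_Ke^{\varepsilon\psi}|\tilde f|_H^2=\varepsilon\int_{\mathbb R}e^{\varepsilon t}S(t)\,dt\le\sup_{t\le t_0}S(t)+O(\varepsilon)$$
for each fixed $t_0\le0$. ∎

We shall use three classical facts.

- On a ball with a psh weight, every $\bar\partial$-closed $(n,1)$-form $g$ in the weighted $L^2$ space equals $\bar\partial s$, with $\|s\|\le C\|g\|$ [Hör90, Theorem 4.4.2]. This applies componentwise to $H$ on $B_j$, since $H$ is comparable there to a flat metric with a psh weight.
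- The sheaf $\mathcal J$ is coherent [Nad90]. For $U$ open, $\mathcal J(U)$ is closed under locally uniform convergence, hence is a Fréchet space [GR65].
- If $X$ is compact, $H^1(X,\mathcal J)$ is finite dimensional (Cartan–Serre, see [GR65]).

**(4.2) Lemma.** *Let $f\in H^0(X,\mathcal Q)$. Let $F_k$ be $(n,0)$-forms on $X_k=\{\rho<k\}$ such that $F_k-\tilde f\in L^2(X_k,H)$ and $\bar\partial F_k\to0$ in $L^2_{\rm loc}(X,H)$.*

(a) *If $(F_k)$ is bounded in $L^2_{\rm loc}(X\setminus P,h_0)$, a subsequence converges almost everywhere to an extension of $f$.*

(b) *If $X$ is compact, then $f$ has an extension.*

*Proof.* For $k$ large, solve $\bar\partial s_{k,j}=\bar\partial F_k$ on $B_j$, with $s_{k,j}\to0$ in $L^2(B_j,H)$. Then $G_{k,j}=F_k-s_{k,j}$ is holomorphic and $G_{k,j}-f_j\in\mathcal J(B_j)$. Also $G_{k,j}-G_{k,i}\to0$ locally uniformly on $B_i\cap B_j$.

(a) The sequence $(G_{k,j})_k$ is locally uniformly bounded on $B_j\setminus P$. Near a point of $P$, choose coordinates such that $\{|z'|\le r',\ |z_n|=r\}$ does not meet $P$. The maximum principle in $z_n$ then gives a bound near that point too. By Montel's theorem, a subsequence converges on every $B_j$. The limits glue to a section $F$, and $F-f_j\in\mathcal J(B_j)$ by closedness. Since $F_k\to F$ in $L^2_{\rm loc}(X,h_0)$, a further subsequence converges almost everywhere.

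(b) The Čech cocycle $(f_j-f_i)$ is the limit of the coboundaries of the $\mathcal J$-valued cochains $(f_j-G_{k,j})_j$. The coboundary map $C^0\to Z^1$ is a continuous map of Fréchet spaces. Its cokernel injects into $H^1(X,\mathcal J)$, hence is finite dimensional, so its image is closed. Thus $f_j-f_i=g_j-g_i$ with $g_j\in\mathcal J(B_j)$, and the sections $f_j-g_j$ glue to an extension. ∎

## 5. Proof of the extension theorems

**Proof of Theorem 2.8.** (a) Fix $k$ and work on $M=X_k$ with the Kähler metric
$$\omega_k=\omega-i\partial\bar\partial\log(k-\rho)\ge\omega .$$
It is complete, because the exhaustion $-\log(k-\rho)$ has bounded gradient. Also $\omega_k\to\omega$ locally uniformly as $k\to\infty$.

*The weight.* Put $\varepsilon_0=\gamma(0)/(2w(0))$. Admissibility shows that $w$ and $\gamma$ are $O(e^{-2\varepsilon_0x})$ as $x\to+\infty$. For $0<\varepsilon\le\varepsilon_0$, set
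$$a(x)=e^{\varepsilon x}w(x),\qquad\eta(x)=\int_x^\infty a,\qquad b=a/\eta .$$
The function $a'/a=\varepsilon-\gamma/w$ is non increasing and at least $-\delta$. Hence
$$\frac1{b(x)}=\int_0^\infty\frac{a(x+s)}{a(x)}\,ds$$
is non increasing and at least $1/\delta$. Moreover $\eta$ is bounded and $b(-\infty)=0$. So Proposition 3.6 applies to $\chi=-\log\eta$, for which $\chi'=b$. From $\varepsilon a-a'=e^{\varepsilon x}\gamma$ we get
$$(b^2+\varepsilon b-b')\,\eta=e^{\varepsilon x}\gamma,\qquad(b+\varepsilon)\,\eta=\int_x^\infty e^{\varepsilon s}\gamma(s)\,ds. \tag{5.1}$$
In particular $b^2$ and $b'$ are both at most $(\delta+\varepsilon)b$. From now on $b$, $b'$ and $\eta$ are evaluated at $\psi$, and $\|\cdot\|$ is the $L^2$ norm on $M$ for the metric $\eta H$.

*The energy.* Let $A>0$. For $u\in\mathcal D(M)$, write $F=\tilde f+u$ and put
$$\mathcal E(u)=\|b^{1/2}F\|^2+\varepsilon\|u\|^2+A\|\bar\partial F\|^2 .$$
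For small $\varepsilon$ this is finite, because $N(f)<\infty$. It is a continuous coercive quadratic functional on $\mathcal D(M)$, so it has a minimizer $u$. With $V=A\,\bar\partial F$, the Euler equation is
$$\langle\!\langle bF+\varepsilon u,g\rangle\!\rangle+\langle\!\langle V,\bar\partial g\rangle\!\rangle=0\qquad\text{for all }g\in\mathcal D(M). \tag{5.2}$$
Thus $\bar\partial V=0$ and $\bar\partial^*V=-(bF+\varepsilon u)$, and Proposition 3.6 gives
$$\|b'^{\,1/2}(\bar\partial\psi)^*V\|\le\|bF+\varepsilon u\|. \tag{5.3}$$

*The estimate.* For $\kappa>0$, the function $b_\kappa=\max(b-\kappa,0)$ is Lipschitz near $\overline M$ and vanishes near $P$. Since $F$ is square integrable on $\{b>\kappa\}$, the form $g=b_\kappa F$ lies in $\mathcal D(M)$, with
$$\bar\partial g=b_\kappa\bar\partial F+\mathbf 1_{\{b>\kappa\}}\,b'\,\bar\partial\psi\wedge F .$$
Insert $g$ in (5.2), bound the term containing $\bar\partial\psi$ by Cauchy–Schwarz and (5.3), and let $\kappa\to0$. We find
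$$2\operatorname{Re}\langle\!\langle bF+\varepsilon u,bF\rangle\!\rangle+2A\|b^{1/2}\bar\partial F\|^2\le\|bF+\varepsilon u\|^2+\|b'^{\,1/2}F\|^2,$$
that is,
$$\|bF\|^2-\|b'^{\,1/2}F\|^2+2A\|b^{1/2}\bar\partial F\|^2\le\varepsilon^2\|u\|^2 .$$
Add $\varepsilon\|b^{1/2}F\|^2+\varepsilon A\|\bar\partial F\|^2$ to both sides. The right hand side becomes $\varepsilon\mathcal E(u)$, which is at most $\varepsilon\mathcal E(0)$. On the left we use (5.1), noting that $(2b+\varepsilon)\eta\ge w(L)$ for $L=\max(0,\sup_M\psi)$. Since $w\le C_\gamma$, we obtain
$$\int_Me^{\varepsilon\psi}\gamma(\psi)|F|_H^2+A\,w(L)\int_M|\bar\partial F|_H^2\ \le\ C_\gamma\,\varepsilon\int_Me^{\varepsilon\psi}|\tilde f|_H^2+A\,r_\varepsilon, \tag{5.4}$$
where $r_\varepsilon=\int_M\varepsilon\eta\,|\bar\partial\tilde f|_H^2$.

*The limit.* By (5.1), the functions $\varepsilon\eta$ are bounded uniformly in $\varepsilon$. They tend to $0$ outside $P$, because $\eta(x)$ stays bounded as $\varepsilon\to0$ for each real $x$. As $\bar\partial\tilde f\in L^2(M,H)$, dominated convergence gives $r_\varepsilon\to0$. Choose $A=(r_\varepsilon+\varepsilon)^{-1/2}$. Then $A\to\infty$, while the right hand side of (5.4) has upper limit at most $C_\gamma N(f)$.

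For a small enough $\varepsilon_k<1/k$, we therefore get $F_k\in\tilde f+\mathcal D(X_k)$ with
$$\int_{X_k}e^{\varepsilon_k\psi}\gamma(\psi)|F_k|_H^2\le C_\gamma N(f)+\frac1k,\qquad\int_{X_k}|\bar\partial F_k|_{\omega_k,H}^2\,dV_{\omega_k}\le\frac1k .$$
Lemma 4.2(a) applies, and Fatou's lemma gives the required estimate for the limit.

(b) Choose a smooth convex increasing function $\lambda$ such that
$$\sum_{k\ge0}e^{-\lambda(k)}N_{\{k\le\rho\le k+1\}}(f)<\infty .$$
The metric $He^{-\lambda\circ\rho}$ satisfies (2.2), defines the same sheaf $\mathcal J$, and makes $N(f)$ finite. Apply (a). ∎

**Proof of Theorem 2.9.** Use the metric $He^{-\chi(\psi)}$ with $\chi(x)=\delta\log(1+e^x)$. Let $V$ be the orthogonal projection of $\bar\partial\tilde f$ on the orthogonal complement of $\bar\partial\mathcal D(X)$. Then $\bar\partial V=0$ and $\bar\partial^*V=0$. Since $\chi''>0$, Proposition 3.6 shows that $(\bar\partial\psi)^*V=0$ almost everywhere.

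Let $\theta$ be a smooth function on $\mathbb R$, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. As $f$ has support in $P$, the form $\theta(\psi-t)\tilde f$ lies in $\mathcal D(X)$. Hence
$$0=\langle\!\langle V,\bar\partial(\theta(\psi-t)\tilde f)\rangle\!\rangle=\langle\!\langle V,\theta(\psi-t)\,\bar\partial\tilde f\rangle\!\rangle\ \xrightarrow[t\to-\infty]{}\ \langle\!\langle V,\bar\partial\tilde f\rangle\!\rangle=\|V\|^2 .$$
So $V=0$, and there are $u_k\in\mathcal D(X)$ with $\bar\partial(\tilde f+u_k)\to0$ in $L^2(X,H)$. Lemma 4.2(b) concludes the proof. ∎

**Proof of Corollary 2.11.** Take $H=he^{-m_p\psi}$. By the curvature assumption, $H$ agrees almost everywhere with a metric with quasi-psh weight satisfying (2.2). All the ideals $\mathcal I_\ell$ coincide outside $P$, so the sections $f$ under consideration have support in $P$. Any extension of $f$ has its coefficients in $\mathcal I'_{p-1}$, respectively $\mathcal I_\ell$, since these ideals contain $\mathcal I_p$. Thus (b) follows from Theorem 2.9.

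In case (a), Lemma 4.1 shows that every $N_K(f)$ is finite and that $N(f)$ is at most the mass of the jet measure. Theorem 2.8 applies. ∎

**Proof of Theorem 2.6.** Let $\mu$ be the finite measure $|f|_h^2\,dV[\psi]$, viewed as a measure on $X$ carried by $Y^\circ$. On $X\setminus\Sigma$, $f$ is a section of $\mathcal Q$ with support in $P$. Lemma 4.1 and formula (2.5), with $g$ equal to $|\tilde f|_h^2$ times a cut-off function, give
$$N_K(f)\le\mu(U)\qquad\text{for }U\text{ open and }K\subset U\setminus\Sigma\text{ compact}. \tag{5.5}$$
By Theorem 2.8(a), it suffices to show that $f$ extends across $\Sigma$ as a section of $\mathcal Q$, with $N(f)\le\mu(X)$. We deduce this from the same theorem, applied locally.

Let $B$ be a small ball centred on $\Sigma$, on which $\psi<0$ and $\Sigma=\{G=0\}$ for a holomorphic map $G$. A generic linear combination $\sigma$ of the components of $G$ vanishes identically on no component of $Y\cap B$. For $0<\varepsilon\le1$, the weight
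$$\gamma_\varepsilon(x)=e^x+\varepsilon e^{\varepsilon x}\ \ (x\le0),\qquad\gamma_\varepsilon(x)=(1+\varepsilon)e^{-\delta x}\ \ (x\ge0)$$
is admissible, and its integral is at most $C=2+2/\delta$. Let $U\subset B$ be a pseudoconvex open set. On the Stein manifold $U\setminus\{\sigma=0\}$, Theorem 2.8(a) and (5.5) give an extension $F_\varepsilon$ of $f$ with
$$\int_U|F_\varepsilon|_h^2+\varepsilon\int_Ue^{\varepsilon\psi}|F_\varepsilon|_H^2\le C\mu(U). \tag{5.6}$$
Being square integrable, $F_\varepsilon$ is holomorphic on all of $U$. It equals $f$ on $Y^\circ\cap U$ by density.

The case $U=B$ provides a local extension $f_B$. Since $\mathcal I(\psi)$ is the ideal of $Y$, any two local extensions differ by a section of $\mathcal J$. Hence $f$ defines an element of $H^0(X,\mathcal Q)$.

For general $U$, the first term of (5.6) shows that the family $F_\varepsilon-f_B$ is bounded in the Fréchet space $\mathcal J(U)$. For $K\subset U$ compact, the restriction map $\mathcal J(U)\to L^2(K,H)$ is continuous by the closed graph theorem. So $\varepsilon\int_Ke^{\varepsilon\psi}|F_\varepsilon-f_B|_H^2\to0$, and the second term of (5.6) gives
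$$N_K(f)\le C\mu(U)\qquad\text{for every compact }K\subset U. \tag{5.7}$$

Finally let $K\subset X$ be compact. Cover $K\cap\Sigma$ by finitely many balls $B_j'\Subset B_j$, with $B_j$ and $G_j$ as above. For $r>0$ put
$$U_j'=B_j'\cap\{|G_j|<r\}\ \Subset\ U_j=B_j\cap\{|G_j|<2r\}.$$
The $U_j$ are pseudoconvex. Apply (5.7) to each $\overline{U_j'}$, and (5.5) to $K\setminus\bigcup U_j'$. By subadditivity,
$$N_K(f)\le\mu(X)+C\sum_j\mu(U_j).$$
The sum tends to $0$ with $r$, because $\mu$ is finite and $\mu(\Sigma)=0$. Thus $N(f)\le\mu(X)$. ∎
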